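\documentclass[12pt,a4paper]{article}

\title{The Metric Distortion of Percolation on the Hypercube\\
       at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ep}{\epsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\begin{document}
\maketitle

\begin{abstract}
We find, up to absolute constants and for every $p$, the least distortion
of a map from the hypercube $H_n$ to its $p$-bond percolation. At
$p=an^{-1/2}$ it has order $\log n/\log\log n$, whatever the value of
$a>0$. For $p=n^{-\alpha}$ with $1/2<\alpha<1$ we also find the constant:
the distortion is $(2\e+o(1))n^{2\alpha-1}$. Angel and Benjamini had proved
a lower bound of $n^{(2\alpha-1)/4-o(1)}$ in this range, and conjectured
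that the distortion is linear in $n$.
\end{abstract}

\section{Introduction}

Write $H_n$ for the graph on $\{0,1\}^n$ in which two vertices are adjacent
when they disagree in exactly one coordinate, called the {\em direction} of
the edge. Declare each edge open with probability $p$, independently, and
let $H_{n,p}$ be the graph of open edges. We denote the graph metrics of
$H_n$ and $H_{n,p}$ by $d$ and $d_p$. The question is how faithfully the
first metric can be reproduced inside the second.

H\aa stad, Leighton and Newman \cite{hln}, motivated by networks with
faults, showed that for constant $p$ only a constant factor is lost. At the
other end, a giant component appears at $p=1/n$ by a theorem of Ajtai,
Koml\'os and Szemer\'edi \cite{aks}. Anastos, Diskin, Lichev and Zhukovskii
\cite{adlz} recently proved that for $p=a/n$ with $a>1$ its diameter has
order $n$.

Angel and Benjamini \cite{ab} found a transition between these two ends.
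For $p=n^{-\alpha}$ they proved that the distortion is $O(1/(1-2\alpha))$
if $\alpha<1/2$, and that it is at least $n^\beta$ for each
$\beta<(2\alpha-1)/4$ if $\alpha>1/2$. They asked for its true size on each
side of $1/2$ and at $p=an^{-1/2}$, and conjectured that it is linear in
$n$ for $\alpha>1/2$. The same transition governs the complexity of routing
\cite{abow}, but we know of no later improvement of the bounds on the
distortion. We use the definition from \cite{ab}.

\begin{defn}
For a map $f:H_n\to H_{n,p}$ put
\[
D_+(f)=\max\Big\{1,\ \max_{x\ne y}\frac{d_p(f(x),f(y))}{d(x,y)}\Big\},
\qquad
D_-(f)=\min_{x\ne y}\frac{\max\{1,d_p(f(x),f(y))\}}{d(x,y)} .
\]
The {\em distortion} of $f$ is $D(f)=D_+(f)/D_-(f)$, and $D(H_n,H_{n,p})$
is the minimum of $D(f)$ over all $f$ with $D_+(f)<\infty$.
\end{defn}

Only maps with $D_+<\infty$ will be considered. They satisfy $D_-\le1$,
since either two vertices have the same image, or $f$ is onto and two
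vertices are sent to the ends of an open edge. Thus $D(f)\ge D_+(f)$. A
constant map has distortion $n$. We write {\em whp} for ``with probability
tending to 1 as $n\to\infty$'', and set
\[
L=L(n,p)=\frac1{np^2}+\frac{\log n}{\log(2+np^2\log n)} .
\]

\begin{thm}\label{thm:order}
There are absolute constants $c_1,c_2>0$ such that for every sequence
$p=p(n)\in(0,1]$, whp
\[
c_1\min\{n,L\}\le D(H_n,H_{n,p})\le c_2\min\{n,L\} .
\]
\end{thm}

\begin{thm}\label{thm:sharp}
If $p=n^{-\alpha+o(1)}$ with $1/2<\alpha<1$, then
\[
np^2\,D(H_n,H_{n,p})\to2\e \qquad\text{in probability.}
\]
\end{thm}

So the conjecture of \cite{ab} fails for every $\alpha\in(1/2,1)$, and the
distortion is linear exactly when $p=O(1/n)$. It is bounded exactly when
$p\ge n^{-1/2+\ep}$ for some $\ep>0$. For $p=n^{-\alpha}$ with $\alpha<1/2$
we have $L\to1/(1-2\alpha)$, so the upper bound of \cite{ab} has the right
order as $\alpha\uparrow1/2$. For $p=an^{-1/2}$ the distortion has order
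$\log n/\log\log n$, and there is no critical value of $a$. We do not
determine the leading constant outside the range of
Theorem~\ref{thm:sharp}.

The upper bounds follow the plan of \cite{ab}: move every vertex to a
nearby one with a large open neighborhood, and join two such neighborhoods
through many parallel subcubes. A similar amplification appears in
\cite{adlz}. The gain comes from the choice of paths. In \cite{ab} a path
undoes its steps in the reverse order. Allowing any order contributes a
factorial, and this makes paths of length about $1/(np^2)$ sufficient.

For the lower bounds, geodesic cycles are replaced by the fact that the
cube is simply connected once its squares are filled in. If $D_+$ is small
then $f$ lifts to a tree, and a map from the cube to a tree must bring two
distant vertices together. Topological obstructions to small distortion go
back to Rabinovich and Raz \cite{rr}. To get the constant we test $f$ on
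subgraphs of the cube with large degree and girth, which shows that a good
map has $D_+\ge(\e-o(1))/(np^2)$. The remaining factor of 2 is due to
isolated vertices, which force $D_-\le1/2$.

\medskip

Throughout, $n$ is large. Besides the Chernoff bounds we use three standard
inequalities. The first is Harper's \cite{h}: a set $W\subset H_n$ has at
least $|W|(n-\log_2|W|)$ boundary edges. The second is Janson's
\cite[Theorem 2.14]{jlr}: given a finite list of edge sets of equal size,
if $S,S'$ are independent uniform picks from the list, then
\begin{equation}\label{eq:janson}
\P(\text{no set in the list is open})\le
\exp\Big(-\frac1{2\,\E[\,p^{-|S\cap S'|};\ S\cap S'\ne\emptyset\,]}\Big).
\end{equation}
The third follows from Stirling's formula: the number of pairings of $2b$
objects satisfies
\begin{equation}\label{eq:pair}
(2b/\e)^b\le(2b-1)!!\le2(2b/\e)^b .
\end{equation}
Theorem~\ref{thm:order} is proved in Sections~\ref{sec:up} and
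\ref{sec:low}, and Theorem~\ref{thm:sharp} in Sections~\ref{sec:sup} and
\ref{sec:slow}.

\section{The Upper Bound: All $p$}\label{sec:up}

The first two lemmas will serve for both theorems. Split the coordinates
into sets $A,B,C$ and fix positive integers $r,N$. An {\em $A$-subcube} is
obtained by freezing all coordinates outside $A$. Call a vertex {\em good}
if open paths of length $r$ in its $A$-subcube lead from it to at least
$2N$ vertices, and {\em bad} otherwise. Vertices in distinct $A$-subcubes
are good independently.

\begin{lemma}\label{lem:good}
Suppose that $|A|p\ge128$, $r\le\min\{1/p,|A|/2\}$ and $2N\le(|A|p/8)^r$.
Then a given vertex is bad with probability at most
$2\e^{-|A|p/32}<1/10$.
\end{lemma}

\begin{proof}
Let $R_j$ be the set of vertices at Hamming distance $j$ from the given
one that are reached by an open path of length $j$ in its $A$-subcube. Let
$j<r$ and condition on $R_0,\dots,R_j$. A vertex $w$ of the next level has
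$k_w\le j+1\le1/p$ neighbors in $R_j$. It joins $R_{j+1}$ with probability
at least $pk_w/2$, independently of the others. Since
$\sum_w k_w\ge|A||R_j|/2$, the Chernoff bound gives
$|R_{j+1}|\ge|A|p|R_j|/8$ except with probability $\e^{-|A|p|R_j|/32}$.
Until the first failure $|R_j|\ge j+1$, and the claim follows by summing
over $j$.
\end{proof}

Let $n'=|C|-3$. A {\em route} of length $l$ is a pair
$\gamma=(\gamma_1,\gamma_2)$ of self-avoiding paths of length $l$ in
$H_{n'}$, from $0$ to a common endpoint $z(\gamma)\ne0$. Given a family
$\Gamma$ of such routes, pick $\gamma,\gamma'\in\Gamma$ independently and
uniformly. Let $\omega=|\gamma_1\cap\gamma_1'|+|\gamma_2\cap\gamma_2'|$
count common edges, and put
\[
Q=\E\,p^{-\omega},\qquad Q'=\E[\,p^{-\omega};\ z(\gamma)=z(\gamma')\,].
\]

\begin{lemma}\label{lem:route}
If some family of routes of length $l$ satisfies
\begin{equation}\label{eq:route}
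Q/N+p^{-2r-3}Q'\le n^{-2},
\end{equation}
then whp $d_p(u,v)\le2l+4r+3$ for all good $u,v$ with $d(u,v)\le3$.
\end{lemma}

\begin{proof}
Fix $u,v$, reveal their $A$-subcubes, and suppose both are good. Choose
$2N$ distinct vertices $u_1,\dots,u_N,v_1,\dots,v_N$, with $u_i$ reached
from $u$ and $v_i$ from $v$ in $r$ open steps. Realize $H_{n'}$ on $n'$
coordinates of $C$ in which $u$ and $v$ agree. The $2N$ subcubes
$u_i+H_{n'}$, $v_i+H_{n'}$ are disjoint. Let $\pi_i$ be a geodesic of $H_n$
from $u_i$ to $v_i$. It has at most $k=2r+3$ edges, none in a direction of
$H_{n'}$.

For $i\le N$ and $\gamma\in\Gamma$ let $S_{i,\gamma}$ consist of the edges
of $u_i+\gamma_1$, of $z(\gamma)+\pi_i$ and of $v_i+\gamma_2$. These form a
path from $u_i$ to $v_i$. None of them has been revealed, because
$z(\gamma)\ne0$. Pad the middle part of each path to size $k$ with private
dummy edges, each open with probability $p$.

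If $z(\gamma)\ne z(\gamma')$, then $S_{i,\gamma}$ and $S_{i',\gamma'}$
share $\omega$ edges when $i=i'$ and none otherwise. If
$z(\gamma)=z(\gamma')$, they share at most $\omega+k$ edges. Hence the
expectation in \eqref{eq:janson} is at most $Q/N+p^{-k}Q'$, and some
$S_{i,\gamma}$ is open except with probability $\e^{-n^2/2}$. There are at
most $n^32^n$ pairs $u,v$.
\end{proof}

The next estimate is in the spirit of the second moment computation for
oriented paths by Fill and Pemantle \cite{fp}.

\begin{lemma}\label{lem:perm}
If $n'\ge n/4$ and $l\le n'$, there is a family of routes of length $l$
with
\[
Q\le\sum_{t\ge0}(2t+1)\rho^t,\qquad Q'\le(l+1)^2\rho^l,\qquad
\text{where }\ \rho=120\Big(\frac ln+\frac1{lnp^2}\Big).
\]
\end{lemma}

\begin{proof}
Take $l$ disjoint blocks of $m=\lfloor n'/l\rfloor\ge n/(8l)$ coordinates.
A route is formed by choosing one coordinate from each block, which gives
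$z$, and then any two geodesics from $0$ to $z$.

Fix $\gamma$ and $j\in\{1,2\}$. Bound $p^{-|\gamma_j\cap\gamma_j'|}$ by the
sum of $p^{-|I|}$ over all $I\subset\{1,\dots,l\}$ such that the edges of
$\gamma_j$ numbered by $I$ belong to $\gamma_j'$. Let $t=\max I$, with
$t=0$ for the empty set. This event requires $z(\gamma')$ to contain the
first $t$ directions of $\gamma_j$. Given such a $z(\gamma')$, it has
probability at most
\[
\frac{(t-|I|)!\,(l-t)!}{l!}\le l^{t-|I|}(\e/l)^t=\e^tl^{-|I|} .
\]
So the sets $I$ with maximum $t$ contribute at most $\tau^t$ in total,
where $\tau=\e(1+1/(lp))$. Given $z(\gamma')$, the paths
$\gamma_1',\gamma_2'$ are independent. Therefore
\[
Q\le\sum_{s,t=0}^l\tau^{s+t}m^{-\max\{s,t\}},\qquad
Q'\le m^{-l}\Big(\sum_{t=0}^l\tau^t\Big)^2 ,
\]
and it remains to note that $\tau\ge1$ and $\tau^2/m\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}, upper bound]
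Let $l=\lceil1000L\rceil$. If $l\ge n/1000$ a constant map will do, so
assume that $l<n/1000$. Then $np>1000$. We show that whp there is a map $f$
with $d(x,f(x))\le1$ for all $x$ and $D_+=O(L)$. This suffices, since such
a map has $D_-\ge1/3$. Its existence is an increasing event, and
$1/2\le L\le3$ for $p\ge n^{-1/4}$, so we may assume $p\le n^{-1/4}$.

Take $|A|=|B|=\lfloor n/3\rfloor$ and $N=n^3$, and let $r$ be minimal with
$(|A|p/8)^r\ge2N$. Then $r=O(\log n)$, and Lemma~\ref{lem:good} applies.
Since $2^n10^{-|B|}\to0$, whp every $x$ has a good neighbor $f(x)$ in a
direction from $B$. By Lemma~\ref{lem:route} it is enough to verify
\eqref{eq:route} and $r=O(L)$. In Lemma~\ref{lem:perm} we have
$\rho\le1/4$, so $Q\le3$.

If $p\le n^{-3/4}$, then $l\ge L\ge\sqrt n$. Thus $r=O(L)$ and
$p^{-2r-3}Q'\le\e^{O(\log^2n)}4^{-\sqrt n}$.

If $n^{-3/4}<p\le n^{-1/4}$, then $r\le13$ and $l=O(\sqrt n)$. Put
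$y=np^2\log n\le\sqrt n\log n$. We have
$np^2L=1+y/\log(2+y)\ge\frac12\sqrt{2+y}$, and so $\rho\le(2+y)^{-1/2}$. As
$l\ge1000\log n/\log(2+y)$, this gives $\rho^l\le n^{-500}$, while
$p^{-2r-3}(l+1)^2\le n^{31}$. In both cases \eqref{eq:route} holds.
\end{proof}

\section{The Lower Bound: All $p$}\label{sec:low}

If $H_{n,p}$ had large girth, a map with small $D_+$ would lift to its
universal cover. There are short open cycles, but we show that they come in
small groups, each of which can be treated as a point.

Given $\ell$, call a cycle {\em short} if its length is at most $\ell$.
Consider the equivalence relation on open edges generated by lying on a
common short open cycle. Its classes, viewed as graphs, are the {\em
clusters}. An open edge on no short open cycle is a cluster by itself.

We will repeatedly use the following classification. Let $\gamma$ be a
fixed path or cycle, and let $\gamma'$ be a self-avoiding path between two
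vertices of $\gamma$, or a cycle through a vertex of $\gamma$. A step of
$\gamma'$ is {\em shared} if it is an edge of $\gamma$. It is {\em old} if
it is not shared but its direction occurs in $\gamma$, and {\em new}
otherwise. Two vertices of $\gamma$ can differ only in directions of
$\gamma$, and therefore:
\begin{itemize}
\item[($*$)] Each new direction occurs in $\gamma'$ an even number of
times. Each maximal run of non-shared steps contains an old step, unless
the run is a whole cycle.
\end{itemize}

\begin{lemma}\label{lem:cluster}
There is an absolute constant $c_0>0$ such that, for
$\ell=c_0\min\{n,L\}$, whp every cluster has at most $\e^{0.06n}$ vertices.
\end{lemma}

\begin{proof}
We may assume $\ell\ge4$, as otherwise there are no short cycles. Define
$\delta$ by $20\sqrt\delta=2^{-200}$. Let $c_0=\delta^2/3$ and
$\theta=\max\{1,n\ell p^2/\delta^2\}^{\ell/2}$. We first check that
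\begin{equation}\label{eq:theta}
\theta\ell p\le\delta\qquad\text{and}\qquad\theta\le n .
\end{equation}
Put $y=np^2\log n$. If $y\le1$ then $L\le3/(np^2)$. So $\theta=1$ and
$(\ell p)^2\le c_0n\cdot3c_0/n\le\delta^2$. If $y>1$ then
$L\le3\log n/\log(2+y)$. So $n\ell p^2\le\delta^2y$ and
$\theta\le y^{\ell/2}\le n^{3c_0/2}$. Moreover $\ell\ge4$ forces
$y\le n^{c_0}$, whence $\theta\ell p\le n^{2c_0-1/2}\log n$. This proves
\eqref{eq:theta}.

Let $\gamma$ be a short cycle of length $t$, and let $t'\le\ell$. We claim
that
\begin{equation}\label{eq:step}
\sum_{\gamma'}(p/\delta)^{|\gamma'\setminus\gamma|}\le t\,5^{t'},
\end{equation}
where the sum is over cycles $\gamma'\ne\gamma$ of length $t'$ that share
an edge with $\gamma$. Start $\gamma'$ at one of the $t$ vertices of
$\gamma$, and give each step one of five types: shared and forward along
$\gamma$, shared and backward, old, an odd-numbered occurrence of a new
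direction, or an even-numbered occurrence of a new direction. The numbers
of choices for a step of these types are at most $1,1,\ell,n,\ell$. By
($*$) there are $a\ge1$ old steps, and the last two types occur equally
often, say $b$ times. So each sequence of types contributes at most
$(\ell p/\delta)^a(n\ell p^2/\delta^2)^b\le1$, by \eqref{eq:theta}. This
proves \eqref{eq:step}. Using only the last two types, the sum of
$(p/\delta)^t$ over all cycles of length $t\le\ell$ is at most
$2^n2^t\theta$.

A {\em chain} is a sequence of distinct short cycles in which two cycles
share an edge if and only if they are consecutive. If their lengths are
$t_1,\dots,t_k$, with sum $T$, then their union has
$t_1+\sum_{i>1}|\gamma_i\setminus\gamma_{i-1}|\ge T/2$ edges. There are at
most $2^T$ choices for $(t_1,\dots,t_k)$, and $\prod t_i\le2^T$. Hence the
expected number of open chains of total length $T$ is at most
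\[
\delta^{T/2}\cdot2^T\cdot n2^n\cdot2^T5^T=n2^n2^{-200T}.
\]
So whp every open chain has $T<n/100$. In a cluster that is not a single
edge, any two edges are connected by a sequence of short open cycles with
consecutive ones sharing an edge, and a shortest such sequence is a chain.
Thus every cluster lies in a Hamming ball of radius $n/100$, which has at
most $(100\e)^{n/100}\le\e^{0.06n}$ vertices.
\end{proof}

\begin{prop}\label{prop:dich}
Let $\ell$ be as in Lemma~\ref{lem:cluster}. Then whp every map $f$ has
$D_+(f)>\ell/4$ or $D(f)\ge n/8$.
\end{prop}

\begin{proof}
Assume the conclusion of Lemma~\ref{lem:cluster}, and let $D_+\le\ell/4$.
For each edge $xy$ of $H_n$ choose a shortest open path $P_{xy}$ between
$f(x)$ and $f(y)$.

Let $\mathcal B$ be the bipartite incidence graph between vertices and
clusters. An open walk gives a walk in $\mathcal B$, a step $uv$ in the
cluster $K$ being replaced by $u,K,v$. A closed open walk of length at most
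$\ell$ gives a contractible walk. Indeed, splitting at repeated vertices
reduces this to a short cycle or a single edge traversed back and forth,
and then the walk in $\mathcal B$ stays in the star around one cluster. In
particular the four paths $P_{xy}$ around any square of $H_n$ give a
contractible walk.

The cube with its squares filled in is simply connected. So $f$ lifts to a
map $\tilde f$ into the universal cover $\mathcal T$ of a component of
$\mathcal B$, and each $P_{xy}$ lifts to a walk from $\tilde f(x)$ to
$\tilde f(y)$. As $\mathcal T$ is a tree, it has a node $w$ such that each
component of $\mathcal T-w$ contains $\tilde f(x)$ for at most $2^{n-1}$
vertices $x$.

Let $S$ be the set of $x$ for which the lift of some $P_{xy}$ visits $w$.
Each component of $H_n\setminus S$ is sent into one component of
$\mathcal T-w$, and so has at most $2^{n-1}$ vertices. By Harper's
inequality it has at least as many boundary edges as vertices, and all
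these edges end in $S$. Thus $2^n-|S|\le n|S|$.

The node $w$ lies over a vertex or a cluster, and $f(x)$ is within distance
$D_+$ of this vertex or cluster for every $x\in S$. Hence for some vertex
$v$, at least $2^n\e^{-0.06n}/(n+1)$ vertices $x$ satisfy
$d_p(f(x),v)\le D_+$. This exceeds $(4\e)^{n/4}$, which bounds the volume
of a Hamming ball of radius $n/4$. So two of these vertices are more than
$n/4$ apart, and $D_-\le2D_+/(n/4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}, lower bound]
Combine Proposition~\ref{prop:dich} with $D(f)\ge D_+(f)$.
\end{proof}

\section{The Sharp Upper Bound: $1/2<\alpha<1$}\label{sec:sup}

From now on $p=n^{-\alpha+o(1)}$ with $1/2<\alpha<1$, and
\[
\Lambda=\frac{\e}{np^2}=n^{2\alpha-1+o(1)} .
\]
Note that $\Lambda p=n^{-(1-\alpha)+o(1)}$. By \eqref{eq:pair}, the
expected number of open cycles of length $s$ through a vertex is roughly
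$(s/\Lambda)^{s/2}$. To reach the threshold $s=\Lambda$ we use all cycles
as routes.

Fix a small $\ep>0$ and let $|A|=|B|=\lfloor\ep n\rfloor$. With $n'=|C|-3$
as before, put
\[
\Lambda'=\frac{\e}{n'p^2},\quad
l=\Big\lceil\frac{1+\ep}2\Lambda'\Big\rceil,\quad s=2l,\quad
\eta=(2sp)^{1/3},\quad \Phi=n\e^{3\eta s}.
\]
Since $\eta$ and $1/s$ are bounded by a negative power of $n$, we have
$\log\Phi=o(s/\log n)$.

\begin{lemma}\label{lem:overlap}
Let $\gamma$ be a self-avoiding path or cycle in $H_{n'}$ with at most $s$
edges. Let $u,v$ be vertices of $\gamma$ and let $t\le s$. Then
\[
\sum_{\gamma'}p^{|\gamma'\setminus\gamma|}\le\Phi\max\{1,t/\Lambda'\}^{t/2},
\]
where the sum is over self-avoiding paths (cycles, if $u=v$) of length $t$
from $u$ to $v$.
\end{lemma}

\begin{proof}
Suppose $\gamma'$ has $a$ old steps. By ($*$) its shared steps form at most
$a+1$ runs. The times at which these runs start and end can be chosen in at
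most
\[
\sum_{j\le2a+2}\binom{s+1}j\le\eta^{-2a-2}(1+\eta)^{s+1}
\]
ways, and each run follows $\gamma$ in one of two senses. The times and
directions of the old steps can be chosen in at most $\binom sas^a$ ways.
The remaining $2b$ steps are new, and can be paired so that paired steps
have equal directions. By \eqref{eq:pair} they contribute at most
$(2b-1)!!(n'p^2)^b\le2\max\{1,t/\Lambda'\}^{t/2}$. Finally,
\[
2\sum_a\binom sa(sp)^a2^{a+1}\eta^{-2a-2}(1+\eta)^{s+1}
=4\eta^{-2}(1+\eta)^{2s+1}\le\Phi. \qedhere
\]
\end{proof}

Let $\Gamma$ be the set of oriented cycles of length $s$ from $0$ in
$H_{n'}$. Cutting each at its midpoint makes it a route of length $l$.

\begin{lemma}\label{lem:cycles}
This family has $Q\le\Phi^2$ and $Q'\le\Phi^3(1+\ep)^{-l}$.
\end{lemma}

\begin{proof}
There are at least $(2l-3)!!$ pairings of $\{1,\dots,2l\}$ in which no
nonempty proper interval is a union of pairs. Indeed, from such a pairing
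of $2l-2$ points we get $2l-3$ such pairings of $2l$ points, by adding a
pair with one point at the very beginning and the other in an interior gap.
Giving the pairs distinct directions produces a self-avoiding cycle. Since
$l/n'=o(\eta)$, it follows from \eqref{eq:pair} that
\[
M:=|\Gamma|p^s\ge\frac1s\,(s/\Lambda')^l(1-l/n')^l\ge(s/\Lambda')^l/\Phi .
\]
For a fixed $\gamma$, the mean of $p^{-\omega}$ over $\gamma'$ is
$M^{-1}\sum_{\gamma'}p^{s-\omega}$. We have
$s-\omega\ge|\gamma'\setminus\gamma|$, so Lemma~\ref{lem:overlap} with
$t=s$ gives $Q\le\Phi^2$. If the midpoints agree, write
$s-\omega=|\gamma_1'\setminus\gamma_1|+|\gamma_2'\setminus\gamma_2|$ and
apply the lemma to each half, with $t=l\le\Lambda'$. This gives
$Q'\le\Phi^2/M\le\Phi^3(1+\ep)^{-l}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, upper bound]
Take $N=\lceil2n^2\Phi^2\rceil$ and $r=\lceil\log_2(2N)\rceil$. Then
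$r=o(s/\log n)$, so Lemma~\ref{lem:good} applies and $p^{-2r-3}=\e^{o(s)}$.
By Lemma~\ref{lem:cycles}, condition \eqref{eq:route} holds. Hence whp any
map that sends each vertex to a good vertex at Hamming distance at most 1
has
\[
D_+\le s+4r+3=\Big(\frac{1+\ep}{1-2\ep}+o(1)\Big)\Lambda .
\]
As $\ep$ is arbitrary, it remains to find such a map with $D_-\ge1/2$.

Let $j=\lceil|B|/4\rceil$. The probability that a given Hamming ball of
radius 3 contains bad vertices from $j$ distinct $A$-subcubes is at most
$(2n^3\e^{-|A|p/32})^j=o(2^{-n})$. So whp this happens for no ball. Since
$3(j-1)<|B|$, for every $x$ there is then a coordinate in $B$ in which $x$
agrees with all bad vertices within distance 3 of it. If $x$ is bad, let
$f(x)$ be obtained by flipping this coordinate. Then $f(x)$ is good. If $x$
is good, let $f(x)=x$.

The inequality $\max\{1,d(f(x),f(y))\}\ge d(x,y)/2$ is clear unless
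$d(x,y)=3$ and both $x,y$ are bad. In that case $d(f(x),y)=4$, so it holds
too. As $d_p\ge d$, we get $D_-\ge1/2$.
\end{proof}

\section{The Sharp Lower Bound: $1/2<\alpha<1$}\label{sec:slow}

We bound $D_+$ and $D_-$ separately.

\begin{prop}\label{prop:plus}
For fixed $\lambda\in(0,1)$, whp there is no map with
$D_+(f)\le\lambda\Lambda$ and $D(f)\le2\Lambda$.
\end{prop}

\begin{prop}\label{prop:minus}
Whp every map has $D_-(f)\le1/2$.
\end{prop}

For the first proposition the role of short cycles is taken over by a
larger class of graphs. Two edges of a graph, neither a bridge, are {\em in
series} if they lie on exactly the same cycles. For distinct edges this
means that together they form a cut. The equivalence classes are the {\em
series classes}. Every element of the cycle space (taken mod 2) is a union
of series classes.

Fix $\mu\in(\lambda,1)$. A {\em core} is a connected bridgeless subgraph of
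$H_n$, possibly a single vertex, whose series classes have at most
$\mu\Lambda$ edges each. The union of two intersecting cores is a core,
because each of its series classes is contained in a series class of one of
the two. Let $m_0=\Lambda\log^2n$.

\begin{lemma}\label{lem:core}
There is a constant $c=c(\mu)>0$ such that for $1\le m\le2m_0$, the
expected number of open cores with $m$ edges containing a given vertex is
at most $\e^{-cm}$.
\end{lemma}

\begin{proof}
Explore the core from the given vertex as follows. If the current vertex
has an untraversed edge, go forward along it and put it on a stack.
Otherwise remove the top edge of the stack and go back along it. Number the
edges in the order of first traversal. The core is determined by the
directions of its edges together with the {\em shape}, which is the
sequence of $m$ forward and $m$ backward moves. Let $q$ be the number of
series classes.

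All degrees are at least 2. So a forward move that is followed at once by a
backward move must arrive at a vertex visited before, and closes a cycle.
The number $j$ of such moves is at most the dimension of the cycle space,
which is at most $q$. Given $j$, there are at most $\binom mj^2$ shapes.

Next, the partition of $\{1,\dots,m\}$ into series classes is non-crossing.
Suppose $a<b<a'<b'$, with $a,a'$ in series and $b,b'$ in series. The cut
$\{b,b'\}$ splits the core into two connected parts, and $a$ lies in the
part where we started. After crossing $b$, the exploration cannot go back
along $b$ before it has traversed all edges at all vertices of the far
part, $b'$ included. So it stays in the far part until it crosses $b'$, and
$a'$ lies in the far part. Every cycle through $a$ contains $a'$ and hence
$b$. Thus $\{a,b\}$ is a cut, and the two classes coincide. A non-crossing
partition is determined by the sets of first and of last elements of its
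classes, so there are at most $\binom mq^2$ of them.

Now fix the shape and the partition, and count directions. The edges in one
direction form a cut. So each direction that occurs does so at least twice,
and if exactly twice then within one series class. Suppose that a given set
of $y$ edges carries the directions that occur three or more times. Marking
first occurrences, and using $m\le n$, these directions can be assigned in
at most $2^yn^{y/3}m^{2y/3}$ ways. Including the factor $p$, each such edge
therefore has weight
\[
\kappa=2(nm^2p^3)^{1/3}=o(1).
\]
By \eqref{eq:pair}, a series class with $s$ edges then contributes a factor
of at most
\[
\sum_b\binom s{2b}(2b-1)!!\,(np^2)^b\kappa^{s-2b}
\le2\big(\sqrt{s/\Lambda}+\kappa\big)^s .
\]
Fix $\theta\in(\sqrt\mu,1)$. The ratio $(\sqrt{s/\Lambda}+\kappa)/\theta$
is bounded away from 1 for $s\le\mu\Lambda$, and tends to 0 for each fixed
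$s$. Hence the factor above is at most $\xi^4\theta^s$ for some $\xi=o(1)$,
uniformly in $1\le s\le\mu\Lambda$. The expected number of cores is thus at
most
\[
\theta^m\sum_{j\le q}\binom mj^2\binom mq^2\xi^{4q}
\le\theta^m(1+\xi)^{4m}. \qedhere
\]
\end{proof}

Call a vertex {\em wild} if it lies in an open core with more than $m_0$
and at most $2m_0$ edges, and {\em tame} otherwise. By Lemma~\ref{lem:core}
and Markov's inequality, whp at most $2^n\e^{-cm_0/2}$ vertices are wild.
For a tame $v$, let $K(v)$ be the union of all open cores through $v$ with
at most $m_0$ edges. Adding them one at a time shows that $K(v)$ is itself
a core with at most $m_0$ edges. Consequently $K(w)=K(v)$ for every tame
$w\in K(v)$.

The test graphs are homology covers, whose metric property below is due to
Arzhantseva, Guentner and \v Spakula \cite{ags}. We include the short
proof.

\begin{lemma}\label{lem:test}
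For all $j\ge3$ and $g$, some cube $H_k$ has a $j$-regular subgraph $T$ of
girth greater than $g$, in which any two vertices at Hamming distance
$h\le g$ are joined by a path of length $h$.
\end{lemma}

\begin{proof}
Take a finite $j$-regular graph $T_0$ of girth greater than $g$ \cite{es},
and use its edges as coordinates. To each walk from a fixed root associate
the set of edges it uses an odd number of times. These sets are the
vertices of $T$, and extending a walk by one step gives the edges. The set
determines the endpoint of the walk, so $T$ is a covering graph of $T_0$.
This gives the degree and the girth. If two of the sets differ in $h\le g$
edges, these edges form a forest whose only vertices of odd degree are the
two endpoints. This forest is a path, and it lifts to $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plus}]
Assume the bound on the number of wild vertices and the conclusion of
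Proposition~\ref{prop:dich}, and suppose $f$ is such a map. Then $D_+$ is
at least a constant times $\Lambda$, so $D_-$ is bounded below by a
positive constant. For each edge $e$ of $H_n$ fix a shortest open path
$P_e$ between the images of its ends. Call $e,e'$ {\em linked} if
$K(v)=K(v')$ for some tame $v\in P_e$ and $v'\in P_{e'}$.

Since $m_0/n=n^{2\alpha-2+o(1)}$, there is a constant $r\ge4$ with
$\Lambda(m_0/n)^{r/2-1}\to0$. Choose $j$ with $1-2/j>\lambda/\mu$, and take
$T\subset H_k$ from Lemma~\ref{lem:test} with $g=10r$. Choose an endpoint
$x_e$ of each edge $e$ of $T$. We claim that $T$ can be placed in $H_n$ so
that
\begin{enumerate}
\item[(a)] all vertices of the paths $P_e$, $e\in T$, are tame, and
\item[(b)] if $e,e'\in T$ are linked then $d(x_e,x_{e'})<r$.
\end{enumerate}

Place $H_k$ in $H_n$ by a uniform injection of the coordinates followed by
a uniform translation. For any vertex $w$, the set of $x$ with
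$d_p(f(x),w)\le D_+$ has Hamming diameter at most $2D(f)\le4\Lambda$. So a
given $P_e$ contains a wild vertex with probability at most
$(n+1)^{4\Lambda}\e^{-cm_0/2}=o(1)$.

For each core $K=K(v)$ that meets one of the paths, fix in advance a vertex
$y_K$ such that $f(y_K)$ is within distance $D_+$ of $K$. If $P_e$ meets
$K$, then
\[
d(x_e,y_K)\le R:=(2D_++m_0)/D_-=O(m_0).
\]
Suppose that $e,e'$ are linked through $K$ and that $x_e,x_{e'}$ differ in
at least $r$ coordinates. Then one of them, say $x_e$, differs from $y_K$
in at least $r/2$ of these coordinates. Condition on the positions of $x_e$
and $e$. This leaves at most $D_++1$ candidates for $K$, and the other
$k-1$ coordinates are still placed uniformly. So the probability of this
event is at most $(D_++1)2^k(R/(n-k))^{r/2-1}=o(1)$. As $T$ has bounded
size, the claim follows.

\medskip

Fix such a copy of $T$, with $|T|$ edges, and let $U$ be the union of its
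paths $P_e$. Then $U$ has at most $\lambda\Lambda|T|\le m_0$ edges. As long
as the current graph has a series class with more than $\mu\Lambda$ edges,
delete that class. There are at most $(\lambda/\mu)|T|$ deletions, and each
lowers the dimension of the cycle space by one. In the remaining graph $U'$
every cycle lies in a 2-edge-connected component, which is a core. So
$K(v)$ is constant along each cycle of $U'$.

The map $F(\sigma)=\sum_{e\in\sigma}P_e$ is linear from the cycle space of
$T$ to that of $U$. The former has dimension greater than
$(1-2/j)|T|>(\lambda/\mu)|T|$. Hence there is $\sigma\ne0$ such that
$F(\sigma)$ is a sum of cycles of $U'$.

We get a contradiction by mapping $U$ back to $T$. For a vertex $v\in U$
let $\pi(v)=x_e$ for some $e\in T$ with $v\in P_e$. By (b) and
Lemma~\ref{lem:test}, the following distances in $T$ are less than $r$:
that from $\pi(v)$ to $x_e$ whenever $v\in P_e$, and that from $\pi(v)$ to
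$\pi(w)$ whenever $K(v)=K(w)$. Balls of radius $4r$ in $T$ are trees, so a
closed walk in such a ball vanishes mod 2. Write $[a,b]$ for the geodesic
of $T$ between nearby vertices. Send each edge $vw$ of $U$ to
$[\pi(v),\pi(w)]$, and extend $\pi$ linearly.

A cycle of $U'$ is sent to a closed walk in one such ball. Hence
$\pi(F(\sigma))=0$. On the other hand, for $e=xy$ the ball around $x_e$
shows that
\[
\pi(P_e)=e+[x,\pi(f(x))]+[y,\pi(f(y))] \pmod 2 .
\]
Every vertex has even degree in $\sigma$, so summing over $e\in\sigma$
gives $\pi(F(\sigma))=\sigma\ne0$.
\end{proof}

We turn to $D_-$. A map with $D_->1/2$ will yield a large violation of
Hall's condition in $H_{n,p}$. To exclude this we count sets by their
boundaries. The idea of describing a set by a sparse random sample is
Sapozhenko's \cite{s}, and bounds of this form for $\mathbb Z^d$ are proved
in \cite{bb}.

\begin{lemma}\label{lem:count}
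The number of connected sets $W\subset H_n$ that contain a given vertex
$v$, have $|W|\le2^{n-1}$, and have exactly $t$ boundary edges, is at most
$\exp(O(t\log^2n/n))$.
\end{lemma}

\begin{proof}
By Harper's inequality $t\ge\max\{n,|W|\}$. Let $S$ contain each vertex of
$W$ independently with probability $q=48\log n/n$. Let $\hat W$ be the set
of vertices with at least $qn/2$ neighbors in $S$, and let
$Y=W\triangle\hat W$. Only the at most $2t$ vertices in or adjacent to $W$
can belong to $Y$. At most $8t/n$ of them meet $n/4$ or more boundary
edges, and by the Chernoff bounds each of the others is in $Y$ with
probability at most $n^{-2}$. So we can fix $S$ with
$|S|+|Y|=O(t\log n/n)$. The pair $(S,Y)$ determines $W$.

Every vertex of $W$ is within distance 1 of $S\cup Y$, and conversely.
Hence $S\cup Y\cup\{v\}$ is connected in the graph joining vertices at
distance at most 3. Walking around a spanning tree shows that there are at
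most $n^{6k}$ such connected sets of size at most $k$ containing $v$. Each
gives at most $4^k$ pairs $(S,Y)$. Take $k=O(t\log n/n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minus}]
Let $\sigma(W)$ be the number of even vertices of $W$ minus the number of
odd ones. Call $W$ {\em even-closed} if no open edge leaves $W$ from an
even vertex, and define {\em odd-closed} likewise. The complement of an
even-closed set is odd-closed. Let $X$ be the number of vertices lying in
some $H_n$-connected set $W$ with $3\le|W|\le2^{n-1}$ that is either
even-closed with $\sigma(W)>0$, or odd-closed with $\sigma(W)<0$.

By Harper's inequality such a set has $t\ge3n-6$ boundary edges. If
$\sigma(W)>0$ then more than half of them start at even vertices, and
symmetrically if $\sigma(W)<0$. So Lemma~\ref{lem:count} gives
\[
\E X\le2^n\sum_{t\ge3n-6}\exp\big(O(t\log^2n/n)-pt/2\big)\le2^n\e^{-1.4np}.
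\]
Let $Z_0$ and $Z_1$ be the sets of even and of odd isolated vertices of
$H_{n,p}$. Their sizes are binomial with mean
$2^{n-1}(1-p)^n\ge2^n\e^{-1.1np}$. Thus whp
\begin{equation}\label{eq:iso}
2X<\min\{|Z_0|,|Z_1|\}.
\end{equation}

Let $W$ be even-closed and contain no isolated vertex. If $|W|\le2^{n-1}$,
splitting $W$ into $H_n$-components gives $\sigma(W)\le X$. If
$|W|>2^{n-1}$, splitting its complement gives
$\sigma(W)=-\sigma(W^c)\le X+|Z_1|$. The same holds with the parities
exchanged.

Now suppose that $D_-(f)>1/2$. If two distinct vertices have images that
are equal or joined by an open edge, then they are adjacent. The cube has
no triangles. So every vertex has at most two preimages, and if it has two
then its open neighbors have none. Let $I$ be the set of vertices with two
preimages, and $J$ the set of non-isolated vertices with none. The image of
$f$ lies in one component and is not a single point, so it contains no
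isolated vertex. Counting preimages gives
\[
|I|=|J|+|Z_0|+|Z_1| .
\]
Let $W$ consist of the even vertices of $I$ and the odd vertices of $J$,
and let $W'=(I\cup J)\setminus W$. All open edges from $I$ go to $J$, so
$W$ is even-closed and $W'$ is odd-closed. They are disjoint, so by
symmetry we may assume $|W'|\le2^{n-1}$. Then
\[
|Z_0|+|Z_1|=\sigma(W)-\sigma(W')\le(X+|Z_1|)+X,
\]
contradicting \eqref{eq:iso}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, lower bound]
Fix $\lambda<1$. By Proposition~\ref{prop:minus}, whp any map with
$D(f)\le2\lambda\Lambda$ has $D_+(f)\le\lambda\Lambda$. By
Proposition~\ref{prop:plus}, whp there is no such map.
\end{proof}

\section{Problems}

\begin{itemize}

\item
At $p=an^{-1/2}$, does the distortion divided by $\log n/\log\log n$
converge? The argument of Section~\ref{sec:sup} uses that moving a bad
vertex has a negligible effect on the length of the paths, and we do not
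expect this to hold here.

\item
For $p=n^{-\alpha}$ with $\alpha<1/2$, Theorem~\ref{thm:order} gives the
distortion up to an absolute factor. What is its exact value?

\item
For $p=a/n$ the distortion is linear in $n$. For which $a$ is a constant
map asymptotically optimal? Does the conclusion of Theorem~\ref{thm:sharp}
persist when $np\to\infty$ arbitrarily slowly?

\end{itemize}

\end{document}
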